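\documentclass[11pt,reqno]{amsart}
\usepackage{fullpage,amsmath,amssymb,amsthm,hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\vr}{\varrho}
\newcommand{\hr}{\widehat\varrho}
\newcommand{\lo}{\underline\varrho}
\newcommand{\up}{\overline\varrho}
\newcommand{\vu}{\mathbf u}
\newcommand{\vv}{\mathbf v}
\newcommand{\vw}{\mathbf w}
\newcommand{\vU}{\mathbf U}
\newcommand{\vp}{\boldsymbol\psi}
\newcommand{\ve}{\varepsilon}
\newcommand{\vS}{\mathbb S}
\newcommand{\vK}{\mathbb K}
\newcommand{\R}{\mathbb R}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cL}{\mathcal L}
\newcommand{\cW}{\mathcal W}
\newcommand{\av}[1]{\langle #1\rangle}
\DeclareMathOperator{\Div}{div}
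\DeclareMathOperator{\dist}{dist}

\begin{document}

\title[Low Mach number limit with unmatched densities]{Low Mach number limit of a compressible Navier--Stokes/Cahn--Hilliard system with unmatched densities and singular entropy of mixing}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We derive the quasi-incompressible model of Lowengrub and Truskinovsky from a compressible Navier--Stokes/Cahn--Hilliard system with Flory--Huggins entropy. The result is global in time and holds in three-dimensional bounded domains, for any ratio of the two densities and for large, ill-prepared data. No regular solution of the limit problem is assumed to exist. The equation of state is arbitrary on a compact range of densities, and independent of the composition outside it. We construct global weak solutions and prove that, along a subsequence of vanishing Mach numbers, the velocity and the concentration gradient converge strongly and the acoustic energy disappears. The limit is a weak solution whose pressure may include contact measures carried by the pure phases. The main new estimate shows that, at Mach number $\ve$, the truncated density lies within $O(\ve^2)$ of a function bounded in $L^2(0,T;H^1)$. This allows us to divide the momentum equation by a substitute for the density, even in the presence of vacuum.
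\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the limit $\ve\to0$ in the system
\begin{align}
\partial_t\vr+\Div(\vr\vu)&=0,\label{A1}\\
\partial_t(\vr\vu)+\Div(\vr\vu\otimes\vu)+\ve^{-2}\nabla P(\vr,c)&=\Div\vS-\Div\vK,\label{A2}\\
\partial_t(\vr c)+\Div(\vr c\vu)&=\Delta\mu,\label{A3}\\
\vr\mu&=-\cL c+\ve^{-2}W_c(\vr,c)+\vr\Psi'(c).\label{A4}
\end{align}
It governs a mixture of two compressible viscous fluids at Mach number $\ve$. Here $\vr$ is the density, $\vu$ the barycentric velocity, $c\in[-1,1]$ the difference of the mass fractions, and $\mu$ the chemical potential. The function $W$ is the elastic energy per unit volume, subscripts $\vr,c$ denote its partial derivatives, and
\[
P=\vr W_\vr-W
\]
is the deviation of the pressure from its reference value. The viscous and capillary terms are
\begin{gather*}
\vS=\eta(c)\big(\nabla\vu+\nabla^\top\vu-\tfrac23\Div\vu\,\mathbb I\big)+\lambda(c)\Div\vu\,\mathbb I,\\
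\vK=\kappa(c)\big(\nabla c\otimes\nabla c-\tfrac12|\nabla c|^2\mathbb I\big),\qquad
\cL c=\sqrt{\kappa(c)}\Div\big(\sqrt{\kappa(c)}\nabla c\big),
\end{gather*}
so that $\Div\vK=\cL c\,\nabla c$. The viscosities $\eta>0$ and $\lambda\ge0$ are Lipschitz on $[-1,1]$, and $0<\kappa\in C^2([-1,1])$. The free energy of mixing is the Flory--Huggins potential
\[
\Psi(c)=F(c)-\frac{\theta_0}2c^2,\qquad F(c)=\frac\theta2\big((1+c)\ln(1+c)+(1-c)\ln(1-c)\big),\qquad\theta,\theta_0>0.
\]

At the reference pressure the pure fluids have different densities $0<\vr_-<\vr_+$, and their volumes add up. The specific volume and the density of the mixture at that pressure are therefore
\[
a(c)=\frac{1+c}{2\vr_+}+\frac{1-c}{2\vr_-}=:a_0-\alpha c,\quad\alpha>0,\qquad\hr(c)=\frac1{a(c)}.
\]
We assume that $W\in C^3([0,\infty)\times[-1,1])$ has the following properties.
\begin{itemize}
\item[(H1)] $W_{\vr\vr}>0$ for $\vr>0$, and $W=W_\vr=0$ for $\vr=\hr(c)$.
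\item[(H2)] There are $\lo\in(0,\vr_-)$, $\up>\vr_+$ and $\gamma>\frac92$ such that $W_c=0$ for $\vr\notin(\lo,\up)$, and $C^{-1}\vr^{\gamma-2}\le W_{\vr\vr}\le C\vr^{\gamma-2}$ for $\vr\ge\up$.
\end{itemize}
Condition (H1) says that the pressure increases with the density and takes its reference value at $\hr(c)$. Condition (H2) only concerns densities far from the reference ones; see Remark \ref{rem:hyp}.

The problem is posed in $Q=(0,T)\times\Omega$, where $T>0$ is arbitrary and $\Omega\subset\R^3$ is a bounded domain of class $C^3$, with
\begin{equation}\label{BC}
\vu=\mathbf 0,\qquad\nabla c\cdot\mathbf n=\nabla\mu\cdot\mathbf n=0\qquad\text{on }(0,T)\times\partial\Omega.
\end{equation}
The total energy is $E_\ve=E+\ve^{-2}\int_\Omega W(\vr,c)$, where
\[
E(\vr,\vu,c)=\int_\Omega\Big(\frac12\vr|\vu|^2+\vr\Psi(c)+\frac12\kappa(c)|\nabla c|^2\Big).
\]

If $\ve^{-2}P\to p$, then formally $\vr\to\hr(c)$ and $\ve^{-2}W_c\to-\alpha\vr p$. One expects the limit to solve \eqref{A1}, \eqref{A3} and
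\begin{equation}\label{QI}
\begin{gathered}
\partial_t(\vr\vu)+\Div(\vr\vu\otimes\vu)+\nabla p=\Div\vS-\Div\vK,\\
\vr=\hr(c),\qquad\mu=-a(c)\cL c+\Psi'(c)-\alpha p.
\end{gathered}
\end{equation}
In this system $\Div\vu=-\alpha\Delta\mu$, so the velocity is not solenoidal. For $\kappa=\hr$ it is exactly the quasi-incompressible model of Lowengrub and Truskinovsky \cite{LT}, whose pressure is $p-\frac12\vr|\nabla c|^2$.

\subsection{Background, earlier results and aim of the paper}

Lowengrub and Truskinovsky obtained their model from a compressible theory by requiring the density to be independent of the pressure. It has become a basic diffuse interface description of two liquids with different densities. The question addressed here is whether compressible two-phase flows do converge to it.

Global weak solutions for compressible mixtures, with a gradient energy that is not weighted by $\vr$, were constructed by Abels and Feireisl \cite{AF}. Basari\'c and Giorgini \cite{BG} extended their theorem to the Flory--Huggins potential. In the model of \cite{BG} the pressure does not depend on $c$, so both fluids have the same density at a given pressure. The low Mach number limits known to us also concern equal densities, and lead to Model H. Abels, Liu and Ne\v casov\'a \cite{ALN} treated well-prepared data by the relative energy method, which requires a smooth solution of the limit system. Li and Xie \cite{LX} studied strong solutions. For mixtures with unequal specific volumes but without capillarity, Druet \cite{Dr2} justified the limit, again assuming that it has a smooth solution.

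The limit system is itself difficult. Local strong solutions are due to Abels \cite{Ab2}. Global weak solutions were obtained for regular potentials after replacing the Laplacian by a $q$-Laplacian \cite{Ab1} or by a higher fractional power \cite{FFHL}. Fei, Fei, Liu and Wu \cite{FFLW} recently removed this regularization for a version of the model based on volume fractions. They work on the torus, with viscosity proportional to the density and a potential that blows up like a power at $\pm1$. The logarithmic potential is posed there as an open problem.

Our aim is to justify the passage from \eqref{A1}--\eqref{A4} to \eqref{QI} in the class of global weak solutions. When the densities are equal, the singular pressure is absent from \eqref{A4} and can be removed from \eqref{A2} by solenoidal test functions. Neither is true here. The energy only bounds $\ve^{-2}W_c$ by $C/\ve$ in $L^2$, so the estimates of \cite{BG} for $\mu$, $\vr F'(c)$ and $\nabla^2c$ degenerate. The capillary stress is then merely bounded in $L^1$, which also defeats the usual pressure estimate.

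The structure that remains is the identity $\nabla P+W_c\nabla c=\vr\nabla W_\vr$: after division by $\vr$, the singular forces become a gradient. Division by the density was used for the limit system in \cite{Ab1}. For compressible weak solutions it is not allowed, because $\vr$ has no derivatives and may vanish. We replace $\vr$ by a local average $r$ of a truncation $z$ of $\vr$, taken at the length $\ve^2$, and prove that
\begin{equation}\label{intro}
\|z-r\|_{L^2(Q)}\le C\ve^2,\qquad\|\nabla r\|_{L^2(Q)}+\|\partial_tr+\vu\cdot\nabla r\|_{L^2(Q)}\le C.
\end{equation}
The energy alone gives $C\ve$ in the first bound and $C/\ve$ for $\nabla r$. With \eqref{intro}, the main error made in dividing by $r$, which has the size of $\ve^{-2}\int_Q|z-r||\nabla r|$, stays bounded. We obtain a pressure inequality from which the capillary stress has disappeared (Proposition \ref{prop:key}). Three choices of test function in it give a bound on $\vr F'(c)$, the decay of the acoustic energy, and the strong convergence of $\nabla c$.

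\subsection{The main result}

The theorems of \cite{AF,BG} do not cover our pressure laws, so we first provide the compressible solutions. Products such as $\vr F'(c)$ are set to zero where $\vr=0$.

\begin{theorem}\label{thm:ex}
Assume \textup{(H1)--(H2)} and let $\ve>0$. Let the data satisfy $\vr_0\ge0$, $c_0\in H^1(\Omega)$, $|c_0|\le1$, $E_\ve(\vr_0,\vu_0,c_0)<\infty$ and $|\int_\Omega\vr_0c_0|<\int_\Omega\vr_0$. Then \eqref{A1}--\eqref{BC} has a weak solution, by which we mean the following.
\begin{itemize}
\item[(i)] \textbf{Regularity class}: $\vr\ge0$ and $|c|\le1$ a.e., $|c|<1$ a.e.\ in $\{\vr>0\}$, and
\begin{gather*}
\vr,\vr c\in C_{\rm weak}([0,T];L^\gamma),\quad\vr\in L^{\gamma+1}(Q),\quad\vr\vu\in C_{\rm weak}([0,T];L^{8/5}),\quad\vu\in L^2(0,T;H_0^1),\\
c\in L^\infty(0,T;H^1)\cap L^2(0,T;W^{2,8/5}),\quad\mu\in L^2(0,T;H^1),\quad\sqrt\vr F'(c)\in L^2(Q).
\end{gather*}
\item[(ii)] \textbf{Equations}: \eqref{A1} and \eqref{A3}, with data $\vr_0$ and $\vr_0c_0$, hold weakly for test functions in $C_c^\infty([0,T)\times\overline\Omega)$. Equation \eqref{A2}, with datum $\vr_0\vu_0$, holds for test functions in $C_c^\infty([0,T)\times\Omega)$. Equation \eqref{A4} holds a.e., with $\nabla c\cdot\mathbf n=0$.
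\item[(iii)] \textbf{Energy inequality}: for a.e.\ $\tau\in(0,T)$,
\[
E_\ve(\vr,\vu,c)(\tau)+\int_0^\tau\!\!\int_\Omega\big(\vS:\nabla\vu+|\nabla\mu|^2\big)\le E_\ve(\vr_0,\vu_0,c_0).
\]
\end{itemize}
\end{theorem}

We write $\av f$ for the average of $f$ over $\Omega$. The weak form of $-\cL c$, including the Neumann condition, is
\[
\cA(c,\varphi)=\int_\Omega\Big(\kappa(c)\nabla c\cdot\nabla\varphi+\frac12\kappa'(c)|\nabla c|^2\varphi\Big),\qquad\varphi\in H^1\cap L^\infty.
\]
Let $|c|\le1$, $c\in L^\infty(0,T;H^1)$ and $\partial_tc\in L^2(0,T;L^{3/2})$. A \emph{regularizing sequence} for $c$ is a sequence $c^k\in C^1(\overline Q;[-1,1])$ that is bounded in these two norms and converges to $c$ in $L^\infty(0,T;L^2)\cap L^2(0,T;H^1)$. Reflection across $\partial Q$ followed by mollification produces one.

\begin{theorem}\label{thm:main}
Assume \textup{(H1)--(H2)}. Let $(\vr_\ve,\vu_\ve,c_\ve,\mu_\ve)$ be any weak solutions in the sense of Theorem \ref{thm:ex}, with initial energies $E_{0,\ve}$ bounded as $\ve\to0$. Suppose that $c_{0,\ve}\rightharpoonup c_0$ in $H^1$, where $c_0\not\equiv1$ and $c_0\not\equiv-1$, that $\vr_{0,\ve}\vu_{0,\ve}\rightharpoonup\mathbf m_0$ in $L^1$, and that
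\begin{equation}\label{vol}
\int_\Omega\big(\vr_{0,\ve}\,a(c_{0,\ve})-1\big)=o(\ve).
\end{equation}
Then, along a subsequence,
\begin{gather*}
\vr_\ve\to\vr=\hr(c)\ \text{ in }L^\infty(0,T;L^\gamma),\qquad c_\ve\to c\ \text{ in }L^2(0,T;H^1),\qquad\vu_\ve\to\vu\ \text{ in }L^2(Q),\\
\ve^{-2}W(\vr_\ve,c_\ve)\to0\ \text{ in }L^1(Q),\qquad\mu_\ve-\av{\mu_\ve}\rightharpoonup\mu\ \text{ in }L^2(0,T;H^1),\\
p_\ve:=\ve^{-2}P(\vr_\ve,c_\ve)+\av{\mu_\ve}/\alpha\overset*\rightharpoonup p\ \text{ in }C^1(\overline Q)^*.
\end{gather*}
The limit is a weak solution of the quasi-incompressible system, in the following sense.
\begin{itemize}
\item[(i)] \textbf{Regularity class}: $|c|<1$ a.e.\ in $Q$, $F'(c)\in L^1(Q)$, and
\[
c\in L^\infty(0,T;H^1),\quad\partial_tc\in L^2(0,T;L^{3/2}),\quad\vu\in L^\infty(0,T;L^2)\cap L^2(0,T;H^1_0).
\]
\item[(ii)] \textbf{Balances of mass}: \eqref{A1} and \eqref{A3} hold as in Theorem \ref{thm:ex}, with $\vr_0=\hr(c_0)$.
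\item[(iii)] \textbf{Balance of momentum}: for all $\vv\in C^2(\overline Q;\R^3)$ vanishing on $\partial\Omega$ and at $t=T$,
\[
\int_Q\Big(\vr\vu\cdot\partial_t\vv+(\vr\vu\otimes\vu+\vK-\vS):\nabla\vv\Big)+p[\Div\vv]+\int_\Omega\mathbf m_0\cdot\vv(0)=0.
\]
\item[(iv)] \textbf{Chemical potential}: there are finite measures $\xi^\pm\ge0$ on $\overline Q$ such that
\[
\alpha\,p[\zeta]=\int_0^T\cA\big(c,a(c)\zeta\big)+\int_Q\big(\Psi'(c)-\mu\big)\zeta+\int_{\overline Q}\zeta\,{\rm d}(\xi^+-\xi^-)\qquad\text{for all }\zeta\in C^1(\overline Q).
\]
\item[(v)] \textbf{Contact condition}: $\int_{\overline Q}(1\mp c^k)\,{\rm d}\xi^\pm\to0$ for every regularizing sequence $c^k$ for $c$.
\item[(vi)] \textbf{Energy inequality}: for a.e.\ $\tau\in(0,T)$,
\[
E(\vr,\vu,c)(\tau)+\int_0^\tau\!\!\int_\Omega\big(\vS:\nabla\vu+|\nabla\mu|^2\big)\le\limsup_{\ve\to0}E_{0,\ve}.
\]
\end{itemize}
\end{theorem}

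\begin{remark}
Since $F(\pm1)$ is finite, the energy does not keep the flow away from the constraint $\vr_-\le\vr\le\vr_+$. The measures $\xi^\pm$ are the reaction to this constraint, and (v) says that $c=\pm1$ where they act. In particular they are singular with respect to Lebesgue measure, and vanish on every relatively open subset of $\overline Q$ where $|c|$ is essentially bounded away from $1$. We do not claim that they always vanish. A singular part of the pressure also appears in Druet's weak solutions for incompressible mixtures without capillarity \cite{Dr1}.
\end{remark}

\begin{remark}\label{rem:hyp}
We comment on the scope of the hypotheses.
\begin{enumerate}
\item Let $W^0$ satisfy (H1) for $\vr$ in a neighbourhood of a compact interval $I\subset(0,\infty)$ containing $[\vr_-,\vr_+]$. A regularized maximum of $W^0$ and a strictly convex function of $\vr$, negative on $I$ and sufficiently steep outside, gives a function $W$ that satisfies (H1)--(H2) and equals $W^0$ on $I$. Thus any smooth law with $P_\vr>0$ and $P(\hr(c),c)=0$ is admissible on $I$. This includes the volume-additive mixture of any two barotropic fluids. Our proof does use (H2), and we do not reach the range $\gamma>\frac32$ of \cite{BG}.
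\item The initial elastic energy need not tend to zero, and no condition is imposed on $\Div\vu_{0,\ve}$. The integral in \eqref{vol} is automatically $O(\ve)$; this single scalar condition says that the reference pressure is the one at which the two masses fill $\Omega$.
\item The velocities converge strongly in every domain. For a single fluid with ill-prepared data this depends on the shape of $\Omega$ \cite{DGLM}. Here sound is damped by diffusion, because the pressure enters the chemical potential.
\item Choosing $c_{0,\ve}=c_0$, $\vr_{0,\ve}=\hr(c_0)$ and $\vu_{0,\ve}=\vu_0\in L^2$ yields, as a by-product, a global weak solution of \eqref{QI} satisfying the energy inequality with its own initial energy.
\end{enumerate}
\end{remark}

\section{Functional setting}

We abbreviate $L^p(0,T;X)$ to $L^pX$ and write $\|\cdot\|_q$ for the $L^q$ norm in space. Velocities are extended by zero outside $\Omega$, and $D_t=\partial_t+\vu\cdot\nabla$. The coefficients $\eta,\lambda,\kappa$ are extended to $\R$ with the same regularity and signs, and are constant for large $|c|$. We set $\Gamma(c)=\int_0^c\sqrt\kappa$, so that $\cL c=\sqrt{\kappa(c)}\Delta\Gamma(c)$.

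If $\vr\ge0$ is bounded in $L^2$ and its mass is bounded below, the Poincar\'e inequality gives
\begin{equation}\label{poinc}
\|f\|_{H^1}\le C\Big(\|\nabla f\|_2+\Big|\int_\Omega\vr f\Big|\Big).
\end{equation}
By \cite{DL}, a solution $\vr\in L^\infty L^2$ of \eqref{A1} with $\vu\in L^2H_0^1$ is renormalized. In particular, if $b$ is Lipschitz and constant for large arguments, then
\begin{equation}\label{ren}
\partial_t\big(\mathbf 1_\Omega b(\vr)\big)+\Div\big(b(\vr)\vu\big)=h\quad\text{in }(0,T)\times\R^3,\qquad|h|\le C(b)|\nabla\vu|.
\end{equation}

We use two inverses of the divergence. The first is global; see \cite[Theorems III.3.3 and III.3.4]{Ga}.

\begin{lemma}\label{lem:B}
There is a linear operator $\cB$, bounded from the mean-free functions of $L^q(\Omega)$ to $W_0^{1,q}(\Omega;\R^3)$ for $1<q<\infty$, with $\Div\cB f=f$ and $\|\cB f\|_2\le C\|f\|_{(H^1)^*}$.
\end{lemma}

The second is local. Bogovski\u\i's integral operator associated with a ball is a pseudodifferential operator of order $-1$. It maps a compactly supported mean-free distribution $f$ to a field with divergence $f$, supported in the union of the segments joining $\operatorname{supp}f$ to the closed ball \cite[Section 3]{CM}. Given $y\in\Omega$ and a small $\ell>0$, let $y'=y$ if $\dist(y,\partial\Omega)\ge\ell$. Otherwise let $y'=y-4\ell\mathbf n$, where $\mathbf n$ is the outer normal at the nearest boundary point. The segments joining $\overline\Omega\cap\overline B(y,\ell)$ to $\overline B(y',\ell)$ lie in $\overline\Omega$. Let $\cB_y$ be the operator of the unit ball, translated and rescaled to $B(y',\ell)$. Scaling gives the following.

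\begin{lemma}\label{lem:By}
Let $f$ be mean-free and supported in $\overline\Omega\cap\overline B(y,\ell)$. Then $\cB_yf$ is supported in $\overline\Omega\cap\overline B(y,5\ell)$, $\Div\cB_yf=f$, and, uniformly in $y$ and $\ell$,
\begin{gather*}
\ell^{-1}\|\cB_yf\|_q+\|\nabla\cB_yf\|_q\le C_q\|f\|_q\qquad(1<q<\infty),\\
\|\cB_yf\|_2\le C\big(\|\mathbf j\|_2+\ell\|k\|_2\big)\qquad\text{if }f=\Div\mathbf j+k\text{ in }\R^3.
\end{gather*}
\end{lemma}

Next we record the estimates of \cite[Section 4.3]{BG}, keeping track of the right-hand side. For $0<\delta\le1$ define $F_\delta$ on $\R$ by $F_\delta(0)=0$ and
\[
F_\delta'=\max\{-\delta^{-1/4},\min\{F',\delta^{-1/4}\}\},
\]
where $F'(s)=\pm\infty$ for $\pm s\ge1$. We put $F_0=F$.

\begin{lemma}\label{lem:mu}
Let $\delta\in[0,1]$, $\vr\ge0$, $c,\mu\in H^1$ and $f,\sqrt\vr F_\delta'(c)\in L^2$, with $|c|\le1$ if $\delta=0$. Assume that
\[
\int_\Omega\nabla\Gamma(c)\cdot\nabla\varphi=\int_\Omega\kappa(c)^{-1/2}\big(\vr\mu-\vr F_\delta'(c)+\sqrt\vr f\big)\varphi\qquad\text{for all }\varphi\in H^1.
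\]
Set $m=\av{\vr c}/\av\vr$ and suppose that $\|\vr\|_4+\|c\|_{H^1}\le R$, $\av\vr\ge1/R$ and $|m|\le1-1/R$. Then
\[
\|\mu\|_{H^1}+\|\sqrt\vr F_\delta'(c)\|_2\le C(R)K,\qquad K:=1+\|\nabla\mu\|_2+\|f\|_2.
\]
If $\delta=0$, then also $\|\nabla F(c)\|_2\le C(R)K$.
\end{lemma}

\begin{proof}
Take $\varphi=\sqrt{\kappa(c)}(c-m)$. Since $\int_\Omega\vr(c-m)=0$, we may replace $\mu$ by $\mu-\av\mu$, and we get $\int_\Omega\vr F_\delta'(c)(c-m)\le CK$. The inequality $|F_\delta'(s)|\le CF_\delta'(s)(s-m)+C$ then gives $\int_\Omega\vr|F_\delta'(c)|\le CK$. The choice $\varphi=\sqrt{\kappa(c)}$ and \eqref{poinc} bound $\mu$. Finally take $\varphi=F_{\delta'}'(c)$, with $\delta'=\delta$ if $\delta>0$, and with $\delta'\to0$ if $\delta=0$. Young's inequality yields
\[
\int_\Omega\big(F_{\delta'}''(c)|\nabla c|^2+\vr|F_{\delta'}'(c)|^2\big)\le CK^2.
\]
The last assertion follows because $|F'|^2\le CF''$ and $\nabla c=0$ a.e.\ in $\{|c|=1\}$.
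\end{proof}

We close with the pointwise properties of $W$. By (H1)--(H2), $P_\vr>0$ for $\vr>0$, the functions $W_c$ and $P_c$ are bounded, and
\begin{equation}\label{W1}
C^{-1}W\le|\vr-\hr(c)|^2+|\vr-\hr(c)|^\gamma\le CW,\qquad|W_c|^2\le C\min\{\vr,1\}\,W.
\end{equation}
For $s\ge0$ write $s_*=\min\{\max\{s,\lo\},\up\}$, and define
\[
G(\vr,c)=\frac{P(\vr,c)+W(\vr_*,c)}{\vr_*},\qquad\beta(c)=\frac{a(c)}{W_{\vr\vr}(\hr(c),c)}.
\]
The function $G$ equals $W_\vr$ on $[\lo,\up]$, is strictly increasing in $\vr$, and has the sign of $\vr-\hr(c)$. Moreover,
\begin{equation}\label{W2}
|W_c+\hr'G|+|P-\hr\,G|+|\beta G-(\vr a-1)|\le CW,\qquad W\le C\,G\,(\vr a-1),
\end{equation}
where $a$, $\beta$, $\hr$ and $\hr'=\alpha\hr^2$ are evaluated at $c$. Near $\vr=\hr(c)$ this is Taylor's formula, since differentiating (H1) along that curve gives $W_c=0$ and $W_{\vr c}+\hr'W_{\vr\vr}=0$ there. Away from the curve, both $W$ and $|G|$ are comparable to $1+\vr^\gamma$.

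\section{Approximation scheme}

In this section we prove Theorem \ref{thm:ex} by adapting the schemes of \cite{AF,BG,FNP}. The Mach number is fixed and absorbed into $W$.

\subsection{The regularized problem}

Extend $W$ to $c\in\R$ so that it is bounded below, $W_{\vr\vr}>0$ for $\vr>0$, (H2) holds, and $W_c,W_{\vr c}$ are bounded. Let $F^\flat\in C_c^2(\R)$ equal $-\theta_0c^2/2$ on $[-1,1]$, and set $\cW=W+\vr(F_\delta+F^\flat)(c)$. Choose smooth $\vr_{0,\delta}>0$ with zero normal derivative, and smooth $\vu_{0,\delta}$, such that $\vr_{0,\delta}\to\vr_0$ in $L^\gamma$ and $\sqrt{\vr_{0,\delta}}\vu_{0,\delta}\to\sqrt{\vr_0}\vu_0$ in $L^2$.

Let $X_n$ and $Y_n$ be spanned by the first $n$ eigenfunctions of the vector Dirichlet and of the scalar Neumann Laplacian. We look for $\vr$, $\vu(t)\in X_n$ and $s(t),\mu(t)\in Y_n$ such that, with $c=\Gamma^{-1}(s)$,
\begin{gather}
\partial_t\vr+\Div(\vr\vu)=\delta\Delta\vr,\qquad\nabla\vr\cdot\mathbf n=0,\label{G1}\\
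\int_\Omega\Big(\partial_t(\vr\vu)+\Div(\vr\vu\otimes\vu)+\delta(\nabla\vr\cdot\nabla)\vu+\nabla P+(\cW_c-\vr\mu)\nabla c\Big)\cdot\vv=-\int_\Omega\vS:\nabla\vv,\label{G2}\\
\int_\Omega\vr\,D_tc\,\varphi=-\int_\Omega\nabla\mu\cdot\nabla\varphi,\qquad
\int_\Omega\nabla s\cdot\nabla\varphi=\int_\Omega\kappa(c)^{-1/2}(\vr\mu-\cW_c)\varphi\label{G3}
\end{gather}
for all $\vv\in X_n$ and $\varphi\in Y_n$. The initial values are $\vr_{0,\delta}$ and the projections of $\vu_{0,\delta}$ and $\Gamma(c_0)$.

By \cite[Lemma 2.2]{FNP}, for $\vu$ in a bounded subset of $C([0,T];X_n)$, equation \eqref{G1} has a classical solution, bounded above and away from zero. This solution depends on $\vu$ in a Lipschitz way in $C([0,T];H^1)$, with a small constant for short times. The form $\int_\Omega\vr\kappa^{-1/2}\varphi\widetilde\varphi$ is positive definite on $Y_n$, so \eqref{G3} determines $\mu$ and $\partial_ts$. The contraction principle gives a local solution. Testing with $\vu$, $\mu$ and $\partial_ts$, we find
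\begin{gather}
\frac{\rm d}{{\rm d}t}\int_\Omega\Big(\frac{\vr|\vu|^2}2+\cW+\frac{|\nabla s|^2}2\Big)+\int_\Omega\big(\vS:\nabla\vu+|\nabla\mu|^2+\delta W_{\vr\vr}|\nabla\vr|^2\big)=-\delta\int_\Omega\cW_{\vr c}\nabla\vr\cdot\nabla c,\label{G4}\\
\frac{\rm d}{{\rm d}t}\int_\Omega\vr^2+2\delta\int_\Omega|\nabla\vr|^2=-\int_\Omega\vr^2\Div\vu,\label{G5}\\
\frac{\rm d}{{\rm d}t}\int_\Omega\vr c\varphi=\int_\Omega\big((\vr c\vu-\nabla\mu)\cdot\nabla\varphi-\delta\nabla\vr\cdot\nabla(c\varphi)\big),\qquad\varphi\in Y_n.\label{G6}
\end{gather}
Add \eqref{G4} and \eqref{G5}. Since $|\cW_{\vr c}|\le C\delta^{-1/4}$ and $\gamma\ge4$, the inequalities of Korn, Young and Gronwall bound the energy, the dissipation and $\delta\int_Q|\nabla\vr|^2$ uniformly in $n$ and $\delta$. The right-hand side of \eqref{G4} is then $O(\delta^{1/4})$ in $L^1(0,T)$. By \eqref{G6}, $\int_\Omega\vr c$ varies by $O(\delta^{1/2})$, so \eqref{poinc} bounds $c$ in $L^\infty H^1$. Taking $\varphi=1$ in the second equation of \eqref{G3} gives $\|\mu\|_{L^2H^1}\le C(\delta)$. In particular the solution exists on $[0,T]$.

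\subsection{Removal of the regularization}

Both limits use the following form of the argument in \cite[Section 2.6]{AF}.

\begin{lemma}\label{lem:comp}
Let $\vr_j\ge0$ be bounded in $L^\infty L^4$, with masses bounded below. Assume that $c_j\overset*\rightharpoonup c$ in $L^\infty H^1$, and that $\vr_j\to\vr$ and $\vr_jc_j\to\vr c$ in $C_{\rm weak}([0,T];L^2)$. Let $s_j=\Gamma(c_j)$ satisfy $\int_\Omega\nabla s_j\cdot\nabla\varphi=\int_\Omega\sqrt{\vr_j}f_j\varphi$, with $f_j$ bounded in $L^2(Q)$, either for all $\varphi\in H^1$, or for all $\varphi\in Y_j$ with $s_j(t)\in Y_j$. Then $c_j\to c$ in $L^2H^1$.
\end{lemma}

\begin{proof}
The sequences $\vr_j$ and $\vr_jc_j$ converge strongly in $L^2(H^1)^*$. Expanding the square, we obtain $\int_Q\vr_j|c_j-c|^2\to0$, and hence $\int_Q\vr_j|s_j-\Gamma(c)|^2\to0$. If $s$ is a weak limit of $s_j$, it follows that $\vr s=\vr\Gamma(c)$, and therefore $\int_Q\vr_j|s_j-s|^2\to0$. Testing with $s_j-s$, or with its projection onto $Y_j$, gives $\nabla s_j\to\nabla s$ in $L^2(Q)$. We conclude by \eqref{poinc}.
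\end{proof}

\emph{The limit $n\to\infty$.} By \eqref{G1} and \eqref{G6}, Lemma \ref{lem:comp} applies. The bound on $\vr_n^{\gamma/2}$ in $L^\infty L^2\cap L^2H^1$ controls $\vr_n$ in $L^{5\gamma/3}(Q)$, so $\vr_n$ converges in $L^\gamma(Q)$ by the Aubin--Lions lemma. Comparing \eqref{G5} with the same identity for the limit shows that $\nabla\vr_n$ converges in $L^2(Q)$. By \eqref{G2}, $\vr_n\vu_n$ converges in $C_{\rm weak}([0,T];L^{2\gamma/(\gamma+1)})$, which identifies the convective term. Thus \eqref{G1}, \eqref{G2}, \eqref{G6} and the second equation of \eqref{G3} hold in the limit for arbitrary smooth test functions, and \eqref{G4} holds as an integrated inequality. In particular $(\cW_c-\vr\mu)\nabla c=\Delta s\nabla s=\Div\vK$.

\emph{The limit $\delta\to0$.} Lemma \ref{lem:mu} bounds $\mu_\delta$ in $L^2H^1$ and $\sqrt{\vr_\delta}F_\delta'(c_\delta)$ in $L^2(Q)$. Hence $s_\delta$ is bounded in $L^2W^{2,8/5}$, and $\nabla s_\delta$ in $L^2L^{24/7}$. Lemma \ref{lem:comp} gives $c_\delta\to c$ in $L^2H^1$, so $\Delta s_\delta\nabla s_\delta$ converges weakly in $L^1(Q)$. The field $\cB(\vr_\delta-\av{\vr_\delta})$ is bounded in $L^\infty W^{1,4}$, and its time derivative is bounded in $L^2(Q)$. Using it in \eqref{G2}, we bound $\vr_\delta$ in $L^{\gamma+1}(Q)$. In Appendix \ref{app} we show that $\vr_\delta\to\vr$ a.e., along a subsequence.

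Fatou's lemma now gives $|c|<1$ a.e.\ in $\{\vr>0\}$ and $\sqrt\vr F'(c)\in L^2(Q)$. The product $\vr_\delta F_\delta'(c_\delta)$ converges a.e.\ in $\{\vr>0\}$, and tends to zero in $L^1(\{\vr=0\})$ by the Cauchy--Schwarz inequality. So its weak limit is $\vr F'(c)$. All the equations pass to the limit, and the energy inequality follows by lower semicontinuity. Since $W_c(0,\cdot)=0$, equation \eqref{A4} shows that $\Delta\Gamma(c)=0$ a.e.\ in $\{|c|>1\}$. Testing with $(\pm c-1)_+$ shows that these functions are constant in space. They vanish because the mass is positive. Finally, the Gagliardo--Nirenberg inequality for bounded functions transfers the $L^2W^{2,8/5}$ regularity from $\Gamma(c)$ to $c$. This proves Theorem \ref{thm:ex}.

\section{Proof of Theorem \ref{thm:main}}

From now on $\ve$ is small and $C$ is independent of $\ve$. The index $\ve$ is omitted until Subsection \ref{ss:u}. We set
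\[
e=\ve^{-2}W(\vr,c),\qquad\bar\mu=\av\mu,\qquad V=\Psi(c)-\bar\mu c,\qquad g=\ve^{-2}G(\vr,c)+\bar\mu\,a(c)/\alpha.
\]

\subsection{Mass conservation and energy estimates}

The integrals of $\vr$ and $\vr c$, and hence that of $\vr a(c)$, do not depend on time. The energy inequality and \eqref{W1} give
\begin{gather}
\|\sqrt\vr\vu\|_{L^\infty L^2}+\|c\|_{L^\infty H^1}+\|e\|_{L^\infty L^1}+\|\vu\|_{L^2H^1}+\|\nabla\mu\|_{L^2(Q)}\le C,\label{E1}\\
\|\vr-\hr(c)\|_{L^\infty L^q}\le C\ve^{2/q},\qquad2\le q\le\gamma.\label{E2}
\end{gather}
Consequently $\vr\vu$ is bounded in $L^2(Q)\cap L^\infty L^{8/5}$, and $\vr|\vu|^2$ in $L^1L^{4/3}$. Because $c_0\not\equiv\pm1$, the constants $\av\vr$ and $\av{\vr c}/\av\vr$ stay in compact subsets of $(\vr_-,\vr_+)$ and $(-1,1)$. By \eqref{W1}, Lemma \ref{lem:mu} applies with $\|f\|_2\le C/\ve$, so that
\begin{equation}\label{E3}
\|\bar\mu\|_{L^2(0,T)}+\|\nabla V\|_{L^2(Q)}\le C/\ve.
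\end{equation}

By density, \eqref{A2} can be tested on $[0,T]$ with any field in
\[
\mathcal X=\big\{\vv\in L^\infty W_0^{1,4}\cap L^{\gamma+1}W_0^{1,\gamma+1}:\ \partial_t\vv\in L^2(Q)\big\}\subset C(\overline Q).
\]
Writing $\Div\vK=\cL c\nabla c$ and using \eqref{A4}, we obtain
\begin{equation}\label{M}
\int_Q\Big(\ve^{-2}\big(P\Div\vv-W_c\nabla c\cdot\vv\big)-\vr\nabla V\cdot\vv\Big)=\int_Q\big(\vS:\nabla\vv-\vr\vu\cdot D_t\vv\big)+O\big(\|\vv\|_{L^\infty(Q)}\big).
\end{equation}
The remainder contains the terms at $t=0,T$ and the force $\vr(\mu-\bar\mu)\nabla c$, which is bounded in $L^1(Q)$.

\subsection{Oscillations of the density at the scale $\ve^2$}

Let $\omega$ be the square of a radial function in $C_c^\infty(B(0,1))$, with $\omega(0)>0$. Put
\[
\ell=\ve^2,\qquad\omega_y(x)=\ell^{-3}\omega\Big(\frac{x-y}\ell\Big),\qquad n(y)=\int_\Omega\omega_y.
\]
Then $C^{-1}\le n\le C$ in $\Omega$, and a Sobolev extension shows that
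\begin{equation}\label{diff}
\int_\Omega\!\int_\Omega\omega_y(x)|f(x)-f(y)|^2\,{\rm d}x\,{\rm d}y\le C\ell^2\|\nabla f\|_2^2.
\end{equation}
Define the truncated density and its local average by
\[
z=\min\{\max\{\vr,\lo/2\},2\up\},\qquad r(t,y)=\frac1{n(y)}\int_\Omega\omega_y\,z(t,\cdot).
\]
Clearly $|\nabla r|\le C/\ell$. Since $|z-\hr(c)|\le|\vr-\hr(c)|$, \eqref{E2} and \eqref{diff} give $\|r-\hr(c)\|_{L^\infty L^2}\le C\ve$. Therefore
\begin{equation}\label{ratio}
\|\vr/r_*-1\|_{L^\infty L^q}\le C\ve^{2/q},\qquad q=2,3.
\end{equation}

\begin{proposition}\label{prop:r}
Let $Z=\{\vr>2\up,\ r<\up\}\subset Q$. Then
\[
\|z-r\|_{L^2(Q)}\le C\ve^2,\qquad\|\nabla r\|_{L^2(Q)}+\|D_tr\|_{L^2(Q)}\le C,\qquad\int_ZP(\vr,c)\le C\ve^4.
\]
\end{proposition}

The proof is a quantitative, single-scale version of Lions' use of the monotonicity of the pressure \cite{Li}. It is related in spirit to the two-point estimates of Bresch and Jabin \cite{BJ}.

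\begin{proof}
\emph{Step 1: the test field.} For $y\in\Omega$ the function $f_y=\mathbf 1_\Omega\,\omega_y\,(z-r(y))$ has zero mean. Define
\[
\vp=\int_\Omega\cB_yf_y\,{\rm d}y,\qquad D^2=\int_0^T\!\!\int_\Omega\!\int_\Omega\omega_y(x)|z(x)-r(y)|^2\,{\rm d}x\,{\rm d}y\,{\rm d}t.
\]
At a point $x$, only those $y$ with $|y-x|\le5\ell$ contribute to $\vp$, and $|f_y|\le C\ell^{-3}$. Lemma \ref{lem:By} and the inequalities of Cauchy--Schwarz and Morrey give
\begin{equation}\label{psi1}
\ell^{-1}\|\vp\|_{L^2(Q)}+\|\nabla\vp\|_{L^2(Q)}\le CD,\qquad|\vp|\le C\ell,\qquad\|\nabla\vp(t)\|_{L^q(B)}\le C_q\ell^{3/q}
\end{equation}
for all balls $B$ of radius $\ell$ and all $1<q<\infty$. Next, $n(y)\nabla r(y)=-\int_\Omega(z-r(y))\nabla\omega_y$ and $|\nabla\omega|^2\le C\omega$. This bounds $\ell\|\nabla r\|_{L^2(Q)}$ by $CD$. Applying \eqref{diff} to $r$, we get
\begin{equation}\label{rD}
\ell\|\nabla r\|_{L^2(Q)}+\|z-r\|_{L^2(Q)}\le CD.
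\end{equation}

\emph{Step 2: material derivatives.} Let $h$ be the right-hand side of \eqref{ren} for $b(\vr)=z$. For every constant vector $\vU$, a direct computation gives, in $\R^3$,
\begin{equation}\label{fy}
(\partial_t+\vU\cdot\nabla_x+\vU\cdot\nabla_y)f_y=-\Div_x\big(f_y(\vu-\vU)\big)+k_y-\mathbf 1_\Omega\,\omega_y\,(\partial_t+\vU\cdot\nabla)r(y),
\end{equation}
where
\[
k_y=\mathbf 1_\Omega\Big((z-r(y))(\vu-\vU)\cdot\nabla\omega_y+\omega_y\big(h-r(y)\Div\vu\big)\Big).
\]
The function $k_y$ is supported in $B(y,\ell)$, and $|k_y|\le C\ell^{-3}(\ell^{-1}|\vu-\vU|+|\nabla\vu|)$. Integrating \eqref{fy} in $x$ yields
\begin{equation}\label{dr}
n(y)(\partial_t+\vU\cdot\nabla)r(y)=\int_\Omega k_y.
\end{equation}
This identity is affine in $\vU$, so we may insert $\vU=\vu(t,y)$. By \eqref{diff}, $\|D_tr\|_2\le C\|\nabla\vu\|_2$, as required.

We claim that
\begin{equation}\label{psi2}
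\|D_t\vp\|_2\le C\ell\|\nabla\vu\|_2.
\end{equation}
Let $B=B(x_0,\ell)$ and $B^*=B(x_0,20\ell)$, with $x_0\in\Omega$. If $\dist(x_0,\partial\Omega)\ge10\ell$, let $\vU$ be the mean of $\vu(t)$ over $B^*$. Otherwise let $\vU=\mathbf 0$; in this case $\vu$ vanishes on a fixed fraction of $B^*$. In both cases
\begin{equation}\label{uU}
\ell^{-1}\|\vu-\vU\|_{L^2(B^*)}+\|\vu-\vU\|_{L^6(B^*)}\le C\|\nabla\vu\|_{L^2(B^*)}.
\end{equation}
In the first case the operators $\cB_y$ that contribute on $B$ are translates of one another. They therefore commute with $\nabla_x+\nabla_y$, and the $y$-derivative integrates to zero. Thus in both cases
\[
(\partial_t+\vU\cdot\nabla)\vp=\int_{\Omega\cap B(x_0,7\ell)}\cB_y\big[(\partial_t+\vU\cdot\nabla_x+\vU\cdot\nabla_y)f_y\big]\,{\rm d}y\qquad\text{on }B.
\]
By \eqref{dr}, the last term of \eqref{fy} has $L^2$ norm at most $C\|k_y\|_2$. The second estimate of Lemma \ref{lem:By} and \eqref{uU} now give
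\[
\|(\partial_t+\vU\cdot\nabla)\vp\|_{L^2(B)}\le C\ell\|\nabla\vu\|_{L^2(B^*)}.
\]
The same bound holds for $((\vu-\vU)\cdot\nabla)\vp$, by \eqref{uU} and \eqref{psi1} with $q=3$. Summing the squares over a cover with bounded overlap proves \eqref{psi2}. The computation with $\vU=\mathbf 0$ also shows that $\vp\in\mathcal X$.

\emph{Step 3: monotonicity of the pressure.} Set
\[
J=\int_0^T\!\!\int_\Omega\!\int_\Omega\omega_y(x)\big(P(\vr(x),c(x))-P(r(y),c(x))\big)\big(z(x)-r(y)\big)\,{\rm d}x\,{\rm d}y\,{\rm d}t.
\]
The value $z(x)$ lies between $\vr(x)$ and $r(y)$, and $P_\vr\ge C^{-1}$ on $[\lo/2,2\up]$. Hence the integrand is non-negative and $D^2\le CJ$. Since $f_y$ has zero mean, we may subtract $P(r(y),c(y))$ from $P$ in $\int_\Omega Pf_y$. Using the boundedness of $P_c$ and \eqref{diff} for $c$, we find
\[
\int_QP\Div\vp\ge J-C\ell D.
\]
Take $\vv=\vp$ in \eqref{M}. By \eqref{E1}--\eqref{E3}, \eqref{psi1} and \eqref{psi2},
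\begin{gather*}
\ve^{-2}\int_Q|W_c||\nabla c||\vp|\le C\ve^{-2}\ell D,\qquad\int_Q|\vS||\nabla\vp|\le CD,\qquad\int_Q\vr|\vu||D_t\vp|\le C\ell,\\
\int_Q\vr|\nabla V||\vp|\le\frac C\ve\Big(\|\vp\|_{L^2(Q)}+\|\vr-\hr(c)\|_{L^2(Q)}\|\vp\|_{L^\infty(Q)}\Big)\le\frac{C\ell}\ve(D+\ve).
\end{gather*}
As $\ell=\ve^2$, we arrive at $\ve^{-2}J\le CD+C\ve^2\le C\sqrt J+C\ve^2$. Thus $J\le C\ve^4$, and \eqref{rD} gives the bounds on $z-r$ and $\nabla r$.

Finally let $(t,x)\in Z$. Since $|\nabla r|\le C/\ell$, we have $r(t,y)\le\frac32\up$ when $|y-x|$ is less than a small fixed multiple of $\ell$. For such $y$ the integrand of $J$ is at least $C^{-1}\ell^{-3}P(\vr(x),c(x))$. Therefore $\int_ZP\le CJ$.
\end{proof}

\subsection{Pressure estimate}

We can now divide the momentum equation by $r_*$.

\begin{proposition}\label{prop:key}
Let $\phi\in L^\infty L^4\cap L^{\gamma+1}(Q)$ satisfy $\phi-\av\phi\ge-N$ and $\|\partial_t\phi\|_{L^2(H^1)^*}\le N$. Then, for every $\vw\in C_c^\infty(Q;\R^3)$,
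\begin{equation}\label{key}
\int_Qg\,(\phi-\av\phi)\le C(\vw)\|\phi\|_{L^\infty L^4}+CN\big(\|\vu-\vw\|_{L^2(Q)}+\ve^{2/3}\big).
\end{equation}
\end{proposition}

\begin{proof}
Let $\vp=\cB(\phi-\av\phi)$ and $\sigma=\|\phi\|_{L^\infty L^4}$. By Lemma \ref{lem:B},
\[
\|\vp\|_{L^\infty(Q)}+\|\nabla\vp\|_{L^\infty L^4}\le C\sigma,\qquad\|\partial_t\vp\|_{L^2(Q)}\le CN.
\]
We use $\vv=\vp/r_*\in\mathcal X$ in \eqref{M}. By Proposition \ref{prop:r}, the right-hand side equals
\[
-\int_Q\frac\vr{r_*}\vu\cdot\partial_t\vp+O(\sigma).
\]
This is bounded by the right-hand side of \eqref{key}: use \eqref{ratio} with $q=3$, replace $\vu$ by $\vw$, and integrate by parts in time. By \eqref{E3} and \eqref{ratio} with $q=2$,
\[
-\int_Q\vr\nabla V\cdot\vv=\int_QV\Div\vp+O(\sigma)=\int_Q\frac{\bar\mu\,a(c)}\alpha\Div\vp+O(\sigma).
\]

It remains to treat the singular terms. We have
\[
P\Div\vv-W_c\nabla c\cdot\vv=\frac{P(\vr,c)}{r_*}\Div\vp-\vp\cdot\Big[\frac{P(\vr,c)}{r_*^2}\nabla r_*+\frac{W_c(\vr,c)}{r_*}\nabla c\Big].
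\]
If $\vr$ is replaced by $r_*$, the square bracket becomes $\nabla\big(W(r_*,c)/r_*\big)$. To estimate the error we use two pointwise bounds. First, by (H2),
\[
|W_c(\vr,c)-W_c(r_*,c)|=|W_c(z_*,c)-W_c(r_*,c)|\le C|z-r|.
\]
Second,
\begin{equation}\label{Pd}
|P(\vr,c)-P(r_*,c)|\le C|z-r|+CP(\vr,c)\mathbf 1_Z\qquad\text{wherever }\lo<r<\up\text{ or }r_*\ne\vr_*.
\end{equation}
Indeed, consider such a point. If $\vr=z$, then $|\vr-r_*|\le|z-r|$. If $\vr<\lo/2$, then $r>\lo$, so $|z-r|\ge\lo/2$. If $\vr>2\up$, the point lies in $Z$.

Since $\nabla r_*=0$ a.e.\ outside $\{\lo<r<\up\}$, Proposition \ref{prop:r} bounds the error by
\[
C\sigma\ve^{-2}\Big(\int_Q|z-r|\big(|\nabla r|+|\nabla c|\big)+\ell^{-1}\int_ZP\Big)\le C\sigma.
\]
An integration by parts then gives
\[
\ve^{-2}\int_Q\big(P\Div\vv-W_c\nabla c\cdot\vv\big)=\ve^{-2}\int_QH\Div\vp+O(\sigma),\qquad H:=\frac{P(\vr,c)+W(r_*,c)}{r_*}.
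\]
Finally,
\[
H-G(\vr,c)=\int_{\vr_*}^{r_*}\frac{P(s,c)-P(\vr,c)}{s^2}\,{\rm d}s\ge0.
\]
By \eqref{Pd} and $|r_*-\vr_*|\le|z-r|$, the integral of $H-G$ over $Q$ is at most $C\ve^4$. As $\Div\vp\ge-N$, we conclude that $\ve^{-2}\int_QG\Div\vp\le\ve^{-2}\int_QH\Div\vp+CN\ve^2$. Collecting these estimates proves \eqref{key}.
\end{proof}

\subsection{Estimates of the entropy and of the chemical potential}

We insert the first relation of \eqref{W2} into \eqref{A4} and use $\hr'a/\alpha=\hr$. For $\varphi\in H^1\cap L^\infty$ and a.e.\ time this gives
\begin{equation}\label{chem}
\int_\Omega\hr'(c)\,g\,\varphi=\cA(c,\varphi)+\int_\Omega\big(\vr F'(c)-\vr(\mu-\bar\mu+\theta_0c)+R\big)\varphi,
\end{equation}
where $|R|\le Ce+|\bar\mu||\vr-\hr(c)|$. By \eqref{E1}--\eqref{E3}, $R$ is bounded in $L^1(Q)$ and $\vr(\mu-\bar\mu+\theta_0c)$ is bounded in $L^2(Q)$.

By \eqref{ren}, Proposition \ref{prop:key} applies to $\phi=z$, with $\vw=\mathbf 0$. Since $G\,(z-\hr(c))\ge0$, we obtain
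\[
\int_Qg\,(\hr(c)-\av z)\le\int_Qg\,(z-\av z)+C\int_Q|\bar\mu||\vr-\hr(c)|\le C.
\]
Now take $\varphi=(\hr(c)-\av z)/\hr'(c)$ in \eqref{chem}. This function is bounded in $L^\infty(Q)\cap L^\infty H^1$. Moreover $\av z=\av\vr+O(\ve)$ stays in a compact subset of $(\vr_-,\vr_+)$, so $F'(c)\varphi\ge C^{-1}|F'(c)|-C$. It follows that
\begin{equation}\label{F1}
\int_Q\vr|F'(c)|\le C.
\end{equation}
Returning to \eqref{chem}, we deduce that
\begin{equation}\label{g1}
\Big|\int_\Omega g\,\varphi\Big|\le M_\ve(t)\big(\|\varphi\|_\infty+\|\nabla\varphi\|_2\big),\qquad\|M_\ve\|_{L^1(0,T)}\le C.
\end{equation}
Choose $\varphi=\beta(c)$. By \eqref{W2},
\[
\int_\Omega g\,\beta(c)=\frac{\bar\mu}\alpha\int_\Omega a(c)\beta(c)+\ve^{-2}\int_\Omega(\vr a(c)-1)+O(1).
\]
The last integral is conserved, and it is $o(\ve)$ by \eqref{vol}. Hence
\begin{equation}\label{mu1}
\ve\|\bar\mu\|_{L^1(0,T)}\to0,\qquad\text{and so}\qquad\int_Q|\bar\mu||\vr-\hr(c)|\to0.
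\end{equation}
We also note that, by \eqref{W2},
\begin{equation}\label{pg}
p_\ve=\hr(c)\,g+O(e).
\end{equation}

\subsection{Strong convergence of the velocities and of the elastic energy}\label{ss:u}

We restore the index $\ve$ and pass to subsequences freely. Let $\vu$ and $\mu$ be the weak limits of $\vu_\ve$ and $\mu_\ve-\bar\mu_\ve$ in $L^2H^1$. By \eqref{A1}, $\vr_\ve$ converges in $C([0,T];(H^1)^*)$. By \eqref{E2}, $\hr(c_\ve)$ has the same limit $\vr$, and it is bounded in $L^\infty H^1$. Interpolation gives
\[
c_\ve\to c\ \text{ in }L^\infty L^q\quad(q<\infty),\qquad\vr_\ve\to\vr=\hr(c)\ \text{ in }L^\infty L^\gamma.
\]
This suffices to pass to the limit in \eqref{A1} and \eqref{A3}. In particular $\partial_t\vr=-\Div(\vr\vu)\in L^2L^{3/2}$, so $c$ admits regularizing sequences.

In \eqref{A2} we may replace $\ve^{-2}P$ by $p_\ve$. By \eqref{g1} and \eqref{pg}, $\partial_t(\vr_\ve\vu_\ve)$ is bounded in $L^1H^{-3}$. The Aubin--Lions--Simon lemma gives $\vr_\ve\vu_\ve\to\vr\vu$ in $L^2H^{-1}$, whence $\int_Q\vr_\ve|\vu_\ve|^2\to\int_Q\vr|\vu|^2$. Since $\int_Q|\vr_\ve-\vr||\vu_\ve|^2\to0$ and $\vr\ge\vr_-$, we obtain
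\[
\vu_\ve\to\vu\quad\text{in }L^2(Q).
\]
Consequently, if functions $\phi_\ve$ satisfy the hypotheses of Proposition \ref{prop:key} with a fixed $N$, then \eqref{key} and \eqref{g1} with $\varphi=1$ imply
\begin{equation}\label{key2}
\limsup_{\ve\to0}\int_Qg_\ve\phi_\ve\le C(\vw)\limsup_{\ve\to0}\|\phi_\ve\|_{L^\infty L^4}+CN\|\vu-\vw\|_{L^2(Q)}.
\end{equation}

We apply this to $\phi_\ve=\vr_\ve a(c_\ve)-1$. This function is bounded below and tends to zero in $L^\infty L^4$. By \eqref{A1} and \eqref{A3}, its time derivative
\[
\partial_t\phi_\ve=-\Div\big(\vr_\ve a(c_\ve)\vu_\ve+\alpha\nabla\mu_\ve\big)
\]
is bounded in $L^2(H^1)^*$. Letting $\vw\to\vu$, we get $\limsup\int_Qg_\ve\phi_\ve\le0$. The last inequality of \eqref{W2} and \eqref{mu1} then give
\begin{equation}\label{e0}
e_\ve\to0\quad\text{and}\quad R_\ve\to0\qquad\text{in }L^1(Q).
\end{equation}

\subsection{Strong convergence of the concentrations}

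Let $c^k$ be any regularizing sequence for $c$. In this subsection $o(1)$ denotes a quantity that vanishes when first $\ve\to0$ and then $k\to\infty$. To absorb the terms that are quadratic in $\nabla c_\ve$ we use an exponential test function, as in the theory of elliptic equations with natural growth \cite{BMP}. Let $\Theta(s)=\sinh(\Lambda s)$, with $\Lambda$ chosen below, and let $\widehat c(s)=(a_0-1/s)/\alpha$ be the inverse of $\hr$. Set
\[
\phi_\ve=\Theta\big(\widehat c(z_\ve)-c^k\big),\qquad d_\ve=c_\ve-c^k.
\]
Applying \eqref{ren} to $\exp(\pm\Lambda\widehat c(z_\ve))$, we find
\[
|\partial_t\phi_\ve+\Div(\phi_\ve\vu_\ve)|\le C\big(|\nabla\vu_\ve|+|\partial_tc^k|+|\vu_\ve||\nabla c^k|\big).
\]
The right-hand side is bounded in $L^2L^{3/2}$, so \eqref{key2} holds with $N$ independent of $k$. Since $\|\phi_\ve\|_{L^\infty L^4}=o(1)$, it follows that $\int_Qg_\ve\phi_\ve\le o(1)$. The difference $\phi_\ve-\Theta(d_\ve)$ has the sign of $G(\vr_\ve,c_\ve)$, and its modulus is at most $C|\vr_\ve-\hr(c_\ve)|$. By \eqref{mu1}, we get $\int_Qg_\ve\Theta(d_\ve)\le o(1)$.

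Take $\varphi_\ve=\Theta(d_\ve)/\hr'(c_\ve)$ in \eqref{chem}. This function is uniformly bounded and is $o(1)$ in $L^2(Q)$. By \eqref{e0},
\begin{equation}\label{fin}
\int_0^T\cA(c_\ve,\varphi_\ve)+\int_Q\vr_\ve F'(c_\ve)\varphi_\ve\le o(1).
\end{equation}
Let $\nu=\kappa/\hr'$. Writing $\nabla c_\ve=\nabla d_\ve+\nabla c^k$, we have, with $C_0$ independent of $\Lambda$,
\begin{align*}
\cA(c_\ve,\varphi_\ve)\ge{}&\int_\Omega\big(\nu(c_\ve)\Theta'(d_\ve)-C_0|\Theta(d_\ve)|\big)|\nabla d_\ve|^2\\
&+\int_\Omega\big(\nu(c_\ve)\Theta'(d_\ve)\nabla c^k\cdot\nabla d_\ve-C_0|\Theta(d_\ve)||\nabla c^k|^2\big).
\end{align*}
Fix $\Lambda$ with $\Lambda\min\nu\ge C_0+1$. Then the first integrand is at least $|\nabla d_\ve|^2$. As $\ve\to0$, the time integral of the second line converges to the same expression with $c$ in place of $c_\ve$. That expression vanishes as $k\to\infty$, because $c^k\to c$ in $L^2H^1$.

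The function $\varphi_\ve$ is $d_\ve$ times a factor lying between two positive constants. By convexity, $F'(c_\ve)d_\ve\ge F(c_\ve)-F(c^k)$, and $F$ is continuous on $[-1,1]$. So the negative part of $\vr_\ve F'(c_\ve)\varphi_\ve$ is $o(1)$ in $L^1(Q)$. We conclude from \eqref{fin} that
\begin{equation}\label{strong}
\lim_{k\to\infty}\limsup_{\ve\to0}\int_Q\Big(|\nabla(c_\ve-c^k)|^2+\vr_\ve|F'(c_\ve)||c_\ve-c^k|\Big)=0.
\end{equation}
In particular $c_\ve\to c$ in $L^2H^1$.

\subsection{Passage to the limit}

Let $\xi_\ve^\pm=\vr_\ve a(c_\ve)(\pm F'(c_\ve))_+$. These functions are bounded in $L^1(Q)$ by \eqref{F1}, and $\vr_\ve a(c_\ve)\to1$ in $L^2(Q)$ and a.e. Fatou's lemma gives $|c|<1$ a.e.\ and $F'(c)\in L^1(Q)$. It also shows that the weak-$*$ limit of $\xi_\ve^\pm$, as a measure on $\overline Q$, has the form $(\pm F'(c))_++\xi^\pm$ with $\xi^\pm\ge0$.

The function $(1\mp s)(\pm F'(s))_+$ is continuous on $[-1,1]$, so
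\[
\int_Q(1\mp c_\ve)\xi_\ve^\pm\to\int_Q(1\mp c)(\pm F'(c))_+.
\]
Subtracting this from the limit of $\int_Q(1\mp c^k)\xi_\ve^\pm$, we obtain
\[
0\le\int_{\overline Q}(1\mp c^k)\,{\rm d}\xi^\pm\le\limsup_{\ve\to0}\int_Q\xi_\ve^\pm|c_\ve-c^k|+\int_Q|F'(c)||c-c^k|.
\]
The right-hand side tends to zero by \eqref{strong} and dominated convergence. This proves (v).

For $\zeta\in C^1(\overline Q)$, take $\varphi=a(c_\ve)\zeta$ in \eqref{chem}. Since $a\hr'=\alpha\hr$, \eqref{pg} gives
\[
\alpha\int_Qp_\ve\zeta=\int_0^T\cA\big(c_\ve,a(c_\ve)\zeta\big)+\int_Q\Big(\xi_\ve^+-\xi_\ve^--\vr_\ve a(c_\ve)(\mu_\ve-\bar\mu_\ve+\theta_0c_\ve)+O(e_\ve+|R_\ve|)\Big)\zeta.
\]
By \eqref{e0} and \eqref{strong}, every term converges. We obtain the convergence of $p_\ve$ together with (iv). The convective and capillary stresses converge in $L^1(Q)$, and the viscous stress converges weakly in $L^2(Q)$. The fields $\vv$ in (iii) belong to $\mathcal X$, and $\int_\Omega\Div\vv=0$, so (iii) follows from \eqref{A2}. Finally, (vi) and the remaining bounds in (i) follow by lower semicontinuity. The proof of Theorem \ref{thm:main} is complete.

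\appendix

\section{Strong convergence of the approximating densities}\label{app}

We complete the limit $\delta\to0$ of Section 3 by the effective viscous flux argument of \cite{Li,FNP}. A bar denotes a weak limit. By the equations, $\vr_\delta$ and $\vr_\delta\vu_\delta$ converge in $C_{\rm weak}([0,T];L^\gamma)$ and $C_{\rm weak}([0,T];L^{2\gamma/(\gamma+1)})$, respectively.

Extend the densities by zero. Let $\Phi_\delta=\Delta^{-1}\vr_\delta$ and $\Phi=\Delta^{-1}\vr$ in $\R^3$, and let $\mathcal R_{ij}=\partial_i\partial_j\Delta^{-1}$. Then $\nabla\Phi_\delta\to\nabla\Phi$ uniformly on $\overline Q$. For $\zeta\in C_c^\infty(Q)$, test \eqref{G2} with $\zeta\nabla\Phi_\delta$, test its limit with $\zeta\nabla\Phi$, and compare. The terms with a factor $\delta$ vanish. The capillary term and the terms containing a derivative of $\zeta$ converge.

The remaining inertial term is
\[
\sum_{i,j}\int_Q\zeta\,u_{\delta,i}\big(\vr_\delta u_{\delta,j}\mathcal R_{ij}\vr_\delta-\vr_\delta\mathcal R_{ij}(\vr_\delta u_{\delta,j})\big).
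\]
By \cite[Lemma 3.4]{FNP}, the map $(v,w)\mapsto v\mathcal R_{ij}w-w\mathcal R_{ij}v$ is weakly sequentially continuous from $L^{q_1}\times L^{q_2}$ to $L^q$ when $\frac1q=\frac1{q_1}+\frac1{q_2}<1$. Here $q=\frac{2\gamma}{\gamma+3}>\frac65$. So the bracket converges strongly in $L^2H^{-1}$, and the inertial term converges too.

For the viscous term we use the strong convergence of $c_\delta$ and the identity
\[
\nabla\vu:\nabla^2\Phi-\vr\Div\vu=\Div\big((\nabla\Phi\cdot\nabla)\vu-\Div\vu\,\nabla\Phi\big),
\]
whose right-hand side passes to the limit. The comparison gives, in distributions,
\[
\overline{P\vr}-\overline P\vr=\big(\tfrac43\eta(c)+\lambda(c)\big)\big(\overline{\vr\Div\vu}-\vr\Div\vu\big).
\]
The left-hand side is the limit of $(P(\vr_\delta,c_\delta)-P(\vr,c_\delta))(\vr_\delta-\vr)\ge0$. Hence $\overline{\vr\Div\vu}\ge\vr\Div\vu$. Renormalizing \eqref{G1} and \eqref{A1} with $\vr\ln\vr$, we get, for a.e.\ $\tau$,
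\[
\int_\Omega\big(\overline{\vr\ln\vr}-\vr\ln\vr\big)(\tau)\le\int_0^\tau\!\!\int_\Omega\big(\vr\Div\vu-\overline{\vr\Div\vu}\big)\le0.
\]
By strict convexity, $\vr_\delta\to\vr$ in $L^1(Q)$.

\end{document}
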